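\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\half{\tfrac12}
\def\L{\mathcal L}
\def\D{\mathcal D}
\def\V{\mathcal V}
\def\B{\mathcal B}
\def\F{\mathcal F}
\def\tQ{\widetilde Q}

\begin{document}

\title{Equivalence of Functional Schr\"odinger and BRST Quantization of (1+1)--Dimensional Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the Dirac constraints of string--inspired dilaton gravity on a circle in the positive--norm Schr\"odinger representation. We treat pure gravity and gravity coupled to unitary conformal matter, with any real background charges that cancel the anomaly. Contrary to earlier expectations the solutions are plentiful, and every BRST quantization with real charges is unitarily equivalent to one of these Dirac quantizations. The spectra can differ only at isolated momenta, which we list. For pure gravity without charges these momenta form a lattice, and each point of it carries infinitely many states.
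\end{abstract}

\section{Introduction}

Gravity in $(1+1)$ dimensions is one of the few diffeomorphism--invariant field theories whose constraints are well--defined operators. It can therefore be used to test whether the two standard ways of imposing constraints agree. In the Dirac approach the kinematical norm is positive and every constraint annihilates a physical wave functional. In the BRST approach the kinematical norm is indefinite and, roughly speaking, only half of the constraints are imposed.

We study this question for the string--inspired model \cite{CGHS},
\begin{equation}
S=\frac1{4\pi G}\int dt\,d\sigma\,\sqrt{-g}\,(\eta R-2\lambda)+S_{\rm matter}\,.
\end{equation}
Cangemi, Jackiw and Zwiebach \cite{CJZ} reduced its energy and momentum constraints to
\begin{equation}
\mathcal E=-\half\left(\Lambda^{-1}\pi^a\pi_a+\Lambda\, r^{a\prime}r'_a\right)+\mathcal E_M\,,\qquad
\mathcal P=-\pi_a r^{a\prime}+\mathcal P_M\,.\label{cons}
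\end{equation}
Here $r^0,r^1$ are two scalar fields, $\eta_{ab}={\rm diag}(1,-1)$, and $\Lambda\propto\lambda/G$. Reversing the sign of $\Lambda$ only exchanges the two fields, so we treat both signs by always calling $r^0$ the one with negative kinetic term.

If $r^0$ is quantized with positive norm, it contributes $-1$ to the Virasoro center, and pure gravity has no anomaly. Four states annihilated by all the constraints were found in \cite{CJZ}. It was also observed there that the anomaly of the matter can be canceled by a background charge for $r^0$, but the resulting equations were expected to have few solutions.

Benedict, Jackiw and Lee \cite{BJL} compared the two approaches on the cylinder and concluded that they are inequivalent. For pure gravity they found two continuous families of Dirac states, together with two states at zero momentum that have no BRST counterpart. They attributed infinite towers of discrete states to background charges. With matter they used Kucha\v r's non--polynomial modification of the constraints \cite{Kuch}, and found one continuous label fewer than in BRST quantization. The discrepancy is reviewed in \cite{Jackiw}.

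Kucha\v r's approach was developed further in \cite{KRV,TV}. Particular wave functionals for pure gravity on the line, with a null background charge, were given in \cite{CR}. Recently an anomaly cancellation was carried out for gravity on a null ray, using an indefinite kinematical space \cite{FK}. We know of no general solution of the quadratic constraints in the positive--norm representation.

We give that solution here. Let $p^\pm=(p^0\pm p^1)/\sqrt2$ be the zero--mode momenta of the gravitational fields. Let $N$ be the center of the matter, and $\mu(w,\bar w)$ the number of matter states with left and right conformal weights $w,\bar w$. We show that the space $\D(p)$ of Dirac states and the space $\B(p)$ of BRST states obey
\begin{equation}
\dim\D(p)=\dim\B(p)=\mu(\Delta,\Delta)\,,\qquad \Delta\equiv p^+p^-+\frac N{24}\,.\label{main}
\end{equation}
This holds for all real momenta, and for all real background charges $Q^a$ (Dirac) and $\tQ^a$ (BRST) that cancel the respective anomalies, apart from three cases.
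\begin{itemize}
\item[(a)] If $N=0$, $Q^a=0$ and $p^\pm$ are integers, $\D(p)$ is infinite--dimensional.
\item[(b)] If $N>0$, $Q^1=p^1=0$ and $(p^0)^2=2-N/12$, then $\D(p)$ contains $\mu(1,0)+\mu(0,1)+\mu(0,0)$ further states.
\item[(c)] If $N=24$ and $\tQ^a=p^a=0$, we are at the zero--momentum point of the critical string, and we make no claim about $\B(p)$.
\end{itemize}
The agreement goes beyond counting. When the charges are related by
\begin{equation}
(Q^0)^2=(\tQ^0)^2+2\,,\qquad Q^1=\tQ^1\,,\label{shift}
\end{equation}
projection on the oscillator vacuum of $r^0$ is an isometry of $\D(p)$ onto $\B(p)$. The inner product on $\D(p)$ is the Schr\"odinger one, with a universal divergent factor removed.

Several of our tools come from conformal field theory. The Dirac constraints have the form of Ishibashi's gluing conditions \cite{Ish}, and the states in case (a) are the analogs of the discrete Ishibashi states of a free boson \cite{bdy}. The shift (\ref{shift}) realizes the duality $c\leftrightarrow26-c$ of semi--infinite cohomology \cite{FGZ}. The BRST cohomology itself is known \cite{BMP,BJL}, and for the critical string so is its description by states without timelike oscillators \cite{AKN}. What is new is the solution of the Dirac problem, its inner product, and the resulting equivalence.

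In Section 2 we define the two quantizations and prove an extension property of Fock spaces. In Section 3 we solve pure gravity without charges. Section 4 treats all the remaining Dirac theories. In Section 5 we construct the map to BRST cohomology and explain the label that is missing in \cite{BJL}. Section 6 contains a discussion, and case (b) is derived in the Appendix.

\section{Mode Analysis and Vacua}

As in \cite{BJL}, we define the theory by (\ref{cons}) on ${\bf R}\times S^1$, with periodic $r^a$. Each field has two commuting sets of oscillators, $\alpha^a_n$ and $\bar\alpha^a_n$, with
\begin{equation}
[\alpha^a_m,\alpha^b_n]=-m\,\eta^{ab}\delta_{m+n,0}\,,\qquad \alpha^a_0=\bar\alpha^a_0=p^a\,.
\end{equation}
Every unbarred formula has a barred copy, which we usually omit.

The matter space $M$ carries two commuting unitary Virasoro algebras $L^M_n,\bar L^M_n$ of center $N$. We assume that it is an orthogonal sum of eigenspaces $M_{w,\bar w}$ of $L^M_0,\bar L^M_0$, of finite dimension $\mu(w,\bar w)$, with $w,\bar w\ge0$. For $N$ massless scalars, $M$ is their Fock space at a fixed zero--mode momentum $p^M$. Pure gravity is the case $N=0$, $M={\bf C}$.

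Let $F_p$ be the positive--norm Fock space of one set of oscillators, with $[a_m,a_n]=m\delta_{m+n,0}$, $a_n^\dagger=a_{-n}$ and $a_0=p$ real. For real $Q$ the operators
\begin{equation}
L_n=\half\sum_k :\!a_{n-k}a_k\!:+\,inQ\,a_n+\half Q^2\delta_{n,0}\label{Ln}
\end{equation}
satisfy $L_n^\dagger=L_{-n}$ and a Virasoro algebra with $c=1+12Q^2$. The oscillator vacuum $|0\rangle$ has weight $h=\half(p^2+Q^2)$. The {\it level} is the eigenvalue of $\sum_{n>0}a_{-n}a_n$. A vector is {\it primary} if all $L_n$ with $n>0$ annihilate it.

The Schr\"odinger vacuum corresponds to $a^0_n=\alpha^0_{-n}$ and $a^1_n=\alpha^1_n$, so that both gravitational fields have positive norm \cite{CJZ,BJL}. Let $L^a_n$ be (\ref{Ln}) built from $a^a_n$ with charge $Q^a$, and let $h_a$ be the weight of its vacuum. The constraints are
\begin{equation}
\L_n=T_n-L^0_{-n}\,,\qquad T_n\equiv L^1_n+L^M_n\,.
\end{equation}
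They obey $[\L_m,\L_n]=(m-n)\L_{m+n}$, without center, precisely when
\begin{equation}
(Q^0)^2-(Q^1)^2=\frac N{12}\,.\label{Dcharge}
\end{equation}
We impose this condition throughout. It implies $h_0-h_1=\Delta$.

A Dirac state is a solution of $\L_n\Psi=\bar\L_n\Psi=0$ for {\it all} integers $n$. We place no growth condition on it: $\Psi$ is a formal series, with one arbitrary component for each set of four gravitational levels and two matter weights. Each component of the equations involves finitely many components of $\Psi$. The solutions at fixed momentum form $\D(p)$. We shall also allow the components to be distributions in $(p^0,p^1)$.

With the string vacuum, annihilated by $\alpha^a_n$ for $n>0$, the constraints are instead
\begin{equation}
\widetilde L_n=-\half\sum_k:\!\alpha^0_{n-k}\alpha^0_k\!:-\,in\tQ^0\alpha^0_n-\half(\tQ^0)^2\delta_{n,0}+T_n\,,\label{Lt}
\end{equation}
where $T_n$ now contains the charge $\tQ^1$. BRST quantization requires center 26, that is,
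\begin{equation}
(\tQ^0)^2-(\tQ^1)^2=\frac{N-24}{12}\,.\label{Bcharge}
\end{equation}
The shift (\ref{shift}) takes every real solution of (\ref{Bcharge}) to a real solution of (\ref{Dcharge}).

Our main tool is the operator $H=\sum_{n>0}a_{-n}L_n$ on $F_p$, which is known from the Calogero--Sutherland model \cite{AMOS}. It preserves the level and annihilates primaries. From (\ref{Ln}),
\begin{equation}
H=\sum_{n>0}(p+inQ)\,a_{-n}a_n+C+\half C^\dagger\,,\qquad C=\sum_{m,n>0}a_{-m}a_{-n}a_{m+n}\,.
\end{equation}
The operator $C$ raises the number of quanta $\nu=\sum_{n>0}a_{-n}a_n/n$ by one. Therefore
\begin{equation}
2^{-\nu/2}H\,2^{\nu/2}=p\sum_{n>0}a_{-n}a_n+\frac{C+C^\dagger}{\sqrt2}+iQ\sum_{n>0}n\,a_{-n}a_n\,.
\end{equation}
The first two terms are Hermitian, and the last sum is positive definite at positive level. This gives two facts.
\begin{itemize}
\item[(i)] If $Q\ne0$, then $H$ is invertible at every positive level, for every real $p$.
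\item[(ii)] If $Q=0$, then at level $\ell$ the matrix $H-\ell p$ is independent of $p$ and is diagonalizable, with real eigenvalues.
\end{itemize}

We now state the {\it extension property}. Suppose that $H$ is invertible at all positive levels. Let $Y$ be any vector space carrying operators $\rho_n$, $n>0$, with $[\rho_m,\rho_n]=(m-n)\rho_{m+n}$. Then for each $y\in Y$ the equations
\begin{equation}
(L_n+\rho_n)\Psi=0\,,\qquad n>0\,,\label{ext}
\end{equation}
have exactly one formal solution in $F_p\otimes Y$ with level--zero part $|0\rangle\otimes y$, namely
\begin{equation}
\Psi=\sum_{k\ge0}\Big(-H^{-1}\sum_{n>0}a_{-n}\rho_n\Big)^k\,|0\rangle\otimes y\,.\label{series}
\end{equation}

To prove uniqueness, multiply (\ref{ext}) by $a_{-n}$ and sum. The components of level $\ell$ then obey $H\Psi_\ell=-\sum_{n=1}^\ell a_{-n}\rho_n\Psi_{\ell-n}$, and iteration gives (\ref{series}).

To prove existence, note that $F_p$ has no primary at positive level. Each positive level is thus spanned by the images of the $L_{-n}$, $n>0$. By induction the ordered products of these operators, acting on $|0\rangle$, span $F_p$. They form a basis, since at each level their number equals the dimension. Hence $u\mapsto\langle0|u$ is a bijection from the enveloping algebra of the positive modes to the bras of finite level. The rule
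\begin{equation}
\theta(L_{n_1}\cdots L_{n_k})=(-1)^k\rho_{n_k}\cdots\rho_{n_1}
\end{equation}
respects the commutation relations, so we may define $\Psi$ by $\langle0|u\,\Psi=\theta(u)y$. Then, for every $u$,
\begin{equation}
\langle0|u\,(L_n+\rho_n)\Psi=\theta(uL_n)y+\rho_n\theta(u)y=0\,,
\end{equation}
which is (\ref{ext}).

When $Q\neq0$, the matrices inverted in this proof are polynomial in $p$ and are nonsingular for real $p$. Their inverses are smooth. The property therefore also holds for distributions in $p$, provided the $\rho_n$ commute with functions of $p$.

\section{Schr\"odinger--Dirac Quantization without Background Charges}

If $Q^0=0$, then (\ref{Dcharge}) forces $Q^1=0$ and $N=0$. We shall show that in this case the general solution, with distributions as components, is
\begin{equation}
\Psi=\psi_+(p)E_++\psi_-(p)E_-+\sum_{p_*}\delta^2(p-p_*)\sum_{j,\bar j}t_{j\bar j}(p_*)\,\Psi_{j\bar j}(p_*)\,.\label{general}
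\end{equation}
Here $\psi_\pm$ are any distributions with $p^\mp\psi_\pm=0$, and $p_*$ runs over the lattice of integer $p^\pm$. The labels $j,\bar j$ run independently over $j_0,j_0+1,\dots$, where $j_0=\half(|p_*^+|+|p_*^-|)$. The numbers $t_{j\bar j}$ are arbitrary.

The first two terms are the continuous families of \cite{BJL},
\begin{equation}
E_\pm=\exp\Big[\pm\sum_{n>0}\frac1n\big(a^0_{-n}a^1_{-n}+\bar a^0_{-n}\bar a^1_{-n}\big)\Big]|0\rangle\,.
\end{equation}
At $p^\mp=0$ they satisfy $(a^1_n\mp a^0_{-n})E_\pm=0$ for all $n$, and hence all the constraints.

To define the remaining states we use the decomposition of $F_p$ at $Q=0$ \cite{KR}. This space is irreducible unless $p=\sqrt2\,s$ with $2s$ an integer. In that case it is the orthogonal sum
\begin{equation}
F_{\sqrt2 s}=V_{|s|}\oplus V_{|s|+1}\oplus\cdots\,,\qquad
{\rm tr}_{V_j}\,q^{L_0}=\frac{q^{j^2}(1-q^{2j+1})}{\phi(q)}\,,\label{decomp}
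\end{equation}
where $V_j$ is irreducible with lowest weight $j^2$, and $\phi(q)=\prod_{n>0}(1-q^n)$.

Write $p^a=\sqrt2\,s_a$, so that $p^\pm=s_0\pm s_1$. The same $V_j$ occurs in both $F_{p^0}$ and $F_{p^1}$ exactly when $p^\pm$ are integers and $j=j_0,j_0+1,\dots$. Choose an orthonormal basis $e_i$ of $V_j$, of definite levels, made of real combinations of Virasoro descendants of the primary. In this basis $L_{-n}$ is the transpose of $L_n$. Consequently
\begin{equation}
\Psi_j=\sum_i e_i\otimes e_i\in F_{p^0}\otimes F_{p^1}\,,\qquad \Psi_{j\bar j}=\Psi_j\otimes\bar\Psi_{\bar j}
\end{equation}
solve the constraints. Only finitely many $j,\bar j$ contribute to a given component at a given $p_*$, so (\ref{general}) is a solution.

We now prove that there are no others. The vacuum component $\psi$ of a solution obeys $p^+p^-\psi=0$. Thus $p^+\psi=g(p^+)\delta(p^-)$ for some distribution $g$. Choose $f$ with $p^+f=g$, and set $\psi_+=f(p^+)\delta(p^-)$ and $\psi_-=\psi-\psi_+$. Then $p^\mp\psi_\pm=0$. After subtracting $\psi_+E_++\psi_-E_-$, we may assume that the vacuum component vanishes.

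Let $\chi$ be a nonzero component whose levels $\ell_0,\ell_1,\bar\ell_0,\bar\ell_1$ have the least sum. For $n>0$, the constraints $\L_{\pm n}$ express $L^1_n\chi$ and $L^0_n\chi$ through components of lower total level, which vanish. So $\chi$ is primary for all four algebras.

At least one level is positive. By the symmetry between the two fields and the two chiralities, we may suppose that $\ell_1>0$. By (ii), $\chi$ is annihilated by a polynomial in $p^1$ with simple real roots. If $\ell_0>0$, the same is true for $p^0$. If $\ell_0=0$, the constraint $\L_0$ reads
\begin{equation}
\big[(p^0)^2-(p^1)^2-2\ell_1\big]\chi=0\,,
\end{equation}
and for each allowed $p^1$ this has two simple roots in $p^0$. In either case $\chi$ is a finite sum of terms $\delta^2(p-p_*)\chi_*$, with no derivatives of delta functions.

Each $\chi_*$ is primary, and has equal weights for $r^0$ and $r^1$ in each chirality. Since $\ell_1>0$, Eq.~(\ref{decomp}) shows that its unbarred weight is some $j^2$, and that $V_j$ occurs in $F_{p^1}$. A primary of weight $j^2$ in $F_{p^0}$ likewise requires that $V_j$ occur there. Hence $p_*$ is a lattice point, and $\chi_*$ is a multiple of the lowest component of some $\Psi_{j\bar j}(p_*)$.

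Subtracting finitely many such states raises the least total level. Repeating the step changes each component only finitely many times, and (\ref{general}) follows.

In particular, $\D(p)$ is infinite--dimensional on the lattice. Off the lattice it is one--dimensional if $p^+p^-=0$, and is zero otherwise. This establishes the Dirac part of (\ref{main}) for $Q^a=0$, and case (a). The discrete states of \cite{CJZ,BJL} are particular sums at the single point $p=0$.

One of the new states, at $p^+=p^-=1$, has a simple closed form. The integral of the weight--one vertex operator that lowers $p^1$ by $\sqrt2$ commutes with the constraints. Applied to $E_+$ at $p^0=p^1=\sqrt2$, it gives in each chirality
\begin{align}
&\oint\frac{dz}{2\pi i\,z^2}\exp\Big[\sum_{n>0}\frac1n\big(a^0_{-n}a^1_{-n}+\sqrt2\,z^{-n}a^0_{-n}-\sqrt2\,z^na^1_{-n}\big)\Big]|0\rangle\nonumber\\
&\qquad=-\big(\sqrt2\,a^1_{-1}+a^0_{-1}a^1_{-2}+\cdots\big)|0\rangle\,.
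\end{align}
This state lies off the light cone. Thus a tower of discrete states needs neither background charges nor imaginary momenta. Since the lattice is not invariant under $p^\pm\to e^{\pm\beta}p^\pm$, the classical boost symmetry of (\ref{cons}) cannot act on the full space of solutions.

\section{Schr\"odinger--Dirac Quantization with Background Charges}

We now take $Q^0\ne0$, which covers every theory with matter. In Section 4.1 we reduce the constraints to equations for the gravitational zero modes and the matter. In Section 4.2 we compute the Schr\"odinger inner product of the solutions.

\subsection{Solution of the constraints}

Let $W=F_{p^1}\otimes\bar F_{p^1}\otimes M$. For a state $\Psi$, let $v$ be its component along the oscillator vacuum of $r^0$. We claim that $\Psi\mapsto v$ is a bijection from Dirac states to the solutions of
\begin{equation}
(T_n-h_0\delta_{n,0})\,v=(\bar T_n-h_0\delta_{n,0})\,v=0\,,\qquad n\ge0\,.\label{prim}
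\end{equation}
At fixed momentum these form a finite--dimensional subspace $\V(p)$ of $W$.

For $n>0$, the equations $\L_{-n}\Psi=0$ have the form (\ref{ext}) for the Fock space of $r^0$, with $\rho_n=-T_{-n}$. These $\rho_n$ have the required commutators. By (i) we may apply the extension property, once for each chirality. The negative--mode constraints therefore have exactly one solution for each $v$,
\begin{equation}
\Psi=D_0\bar D_0\,|0\rangle\otimes v\,,\qquad D_0=\sum_{k\ge0}\Big(H_0^{-1}\sum_{n>0}a^0_{-n}T_{-n}\Big)^k\,,\label{D0}
\end{equation}
where $H_a$ denotes $H$ for the field $r^a$.

For $n\ge0$, the component of $\L_n\Psi$ along the vacuum of $r^0$ is $(T_n-h_0\delta_{n,0})v$. So (\ref{prim}) is necessary.

Conversely, assume (\ref{prim}), and suppose that $\L_k\Psi=0$ for all $k<n$. This is true for $n=0$. Because the algebra has no center, for every $m>0$ we have
\begin{equation}
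\L_{-m}(\L_n\Psi)=-(m+n)\L_{n-m}\Psi=0\,,\qquad \bar\L_{-m}(\L_n\Psi)=0\,.
\end{equation}
Thus $\L_n\Psi$ solves the negative--mode constraints and has vanishing vacuum component. By uniqueness it is zero. Induction on $n$, and the same argument for $\bar\L_n$, prove the claim.

If also $Q^1\neq0$, we can eliminate the oscillators of $r^1$ in the same way. The equations $T_nv=0$, $n>0$, are (\ref{ext}) with $\rho_n=L^M_n$. Together with their barred copies they have the general solution
\begin{equation}
v=D_1\bar D_1\,|0\rangle\otimes\psi\,,\qquad D_1=\sum_{k\ge0}\Big(-H_1^{-1}\sum_{n>0}a^1_{-n}L^M_n\Big)^k\,,\label{D1}
\end{equation}
with $\psi$ an arbitrary matter state. This series terminates on each $M_{w,\bar w}$, because $L_n^M$ lowers the weight.

The vector $(T_0-h_0)v$ is again primary, so it vanishes if and only if its vacuum component does. The only remaining conditions are therefore
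\begin{equation}
\Big(p^+p^-+\frac N{24}-L^M_0\Big)\psi=0\,,\qquad (L^M_0-\bar L^M_0)\,\psi=0\,.\label{wdw}
\end{equation}
These are the zero--mode Wheeler--DeWitt equation, including the Casimir energy of the matter, and the level--matching condition.

We conclude that, for $Q^0Q^1\neq0$, {\it every solution $\psi$ of (\ref{wdw}) extends to exactly one solution of all the constraints, and every solution arises in this way}:
\begin{equation}
\Psi=D_0\bar D_0D_1\bar D_1\,|0\rangle\otimes\psi\,.
\end{equation}
This holds at fixed momentum and also for distributions. It gives $\D(p)\cong M_{\Delta,\Delta}$, with no exceptional momenta. For example, with one scalar field,
\begin{equation}
D_1\,\alpha^M_{-1}|p^M\rangle=\Big(\alpha^M_{-1}-\frac{p^M}{p^1+iQ^1}\,a^1_{-1}\Big)|p^M\rangle\,,\qquad
D_0=1+\frac{a^0_{-1}T_{-1}}{p^0+iQ^0}+\cdots\,.
\end{equation}

The choice $Q^1=0$ is the one proposed in \cite{CJZ}. The bijection $\D(p)\cong\V(p)$ still holds, and by (ii) the formula (\ref{D1}) holds for all but countably many $p^1$. In the Appendix we count $\V(p)$ at every momentum. The result is again $\mu(\Delta,\Delta)$, except in case (b).

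\subsection{The inner product}

Let $K$ be the sum of the barred and unbarred levels of $r^0$. We show that any two states in $\D(p)$ satisfy
\begin{equation}
\langle\Psi|q^K|\Psi'\rangle=\frac{\langle v|v'\rangle}{\phi(q)^2}\,,\qquad 0<q<1\,.\label{norm}
\end{equation}
The left side is the positive Fock product, which is the Schr\"odinger functional integral over the nonzero modes.

For a finite--level state $u$ of the $r^0$ oscillators, let $Au=\langle u|\Psi\rangle$, and define $A'$ from $\Psi'$ similarly. The map $A$ is antilinear, and the constraints say that $AL^0_n=T_nA$ and $A\bar L^0_n=\bar T_nA$. Hence $A$ sends each Virasoro descendant of $|0\rangle$ to the corresponding descendant of $v$. By Section 2, the descendants of $|0\rangle$ span the Fock space.

Inner products of descendants are computed from the commutators alone, and are real polynomials in the center and the weight. The algebras $L^0_n$ and $T_n$ have the same center, by (\ref{Dcharge}), and $|0\rangle$, $v$, $v'$ all have weight $h_0$. Therefore
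\begin{equation}
\langle Au|A'u'\rangle=\langle v|v'\rangle\,\langle u'|u\rangle\,.
\end{equation}
Setting $u'=u$ and summing over an orthonormal basis with the weight $q^K$ gives (\ref{norm}).

Thus $q^{K/2}\Psi$ is a square--integrable wave functional of the nonzero modes for every $q<1$. The divergence at $q=1$ is the same for all states, momenta and charges. We remove it by defining
\begin{equation}
(\Psi,\Psi')=\lim_{q\to1}\phi(q)^2\langle\Psi|q^K|\Psi'\rangle=\langle v|v'\rangle\,,\label{ip}
\end{equation}
which is positive definite. The same limit applies to the states of Section 3. It assigns norm one to $E_\pm$ and, by (\ref{decomp}), norm zero to each individual $\Psi_{j\bar j}$.

We define the physical Hilbert space by integrating (\ref{ip}) over the mass shells $\Sigma_w=\{p:\Delta=w\}$. On each branch we use the boost--invariant measure, $dp^+/|p^+|$ or $dp^-/|p^-|$, and we use the same measure for BRST states.

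By (\ref{D1}), $\langle v|v\rangle=\langle\psi|\Gamma|\psi\rangle$, where the finite matrix $\Gamma\ge1$ is rational in $p^1$. The map $\Psi\mapsto\Gamma^{1/2}\psi$ is then a unitary identification
\begin{equation}
\mathcal H_{\rm phys}\cong\bigoplus_w L^2(\Sigma_w)\otimes M_{w,w}\,.\label{Hphys}
\end{equation}
The momenta at which (\ref{D1}) fails, and the lattice of Section 3, have measure zero. So (\ref{Hphys}) holds for every real solution of (\ref{Dcharge}), including $Q^a=0$.

\section{Comparison with BRST Quantization}

In Section 5.1 we show that the Dirac states map isometrically onto the BRST cohomology. In Section 5.2 we return to the discrepancy found in \cite{BJL} for the matter--coupled theory.

\subsection{The equivalence}

Fix real charges $\tQ^a$ satisfying (\ref{Bcharge}), and define $Q^a$ by (\ref{shift}). Then $Q^0\ne0$, and Section 4 applies. We assume that $p^a$ and $\tQ^a$ do not all vanish, which excludes case (c).

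The BRST charge is $d+\bar d$, where
\begin{equation}
d=\sum_nc_{-n}(\widetilde L_n-\delta_{n,0})-\half\sum_{m,n}(m-n):\!c_{-m}c_{-n}b_{m+n}\!:\,.
\end{equation}
The ordering refers to the ghost state $|{\rm gh}\rangle$, which is annihilated by $c_n$ for $n>0$ and by $b_n$ for $n\geq0$. As in \cite{BJL}, we work in the space $\F$ annihilated by $b_0$, $\bar b_0$ and their anticommutators with the charge. By (\ref{Lt}) and (\ref{Bcharge}) the last two conditions are
\begin{equation}
\ell+w=\bar\ell+\bar w=\Delta\,,\label{shell}
\end{equation}
where $\ell,\bar\ell$ are the levels of the gravitational and ghost oscillators together. Hence $\F$ is finite--dimensional.

On $\F$ the charge reduces to a nilpotent operator $\hat d$ that contains no ghost zero modes. Its cohomology, summed over all ghost numbers, is $\B(p)$. The space $\F$ carries the usual indefinite product, in which the adjoint of each nonzero mode $n$ is the mode $-n$ and the ground state has norm one. For real momenta and charges, $\hat d$ is symmetric in this product.

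For $\Psi\in\D(p)$, with vacuum component $v$, define
\begin{equation}
\Phi(\Psi)=|p^0\rangle_{\rm ST}\otimes v\otimes|{\rm gh}\rangle\,,\label{Phi}
\end{equation}
where $|p^0\rangle_{\rm ST}$ is the string vacuum of $r^0$. We claim that $\Phi$ induces an isometry of $\D(p)$ onto $\B(p)$.

By (\ref{prim}), this state is annihilated by $\widetilde L_n$ for $n>0$. Its $\widetilde L_0$ eigenvalue is
\begin{equation}
-\half\big[(p^0)^2+(\tQ^0)^2\big]+\half\big[(p^0)^2+(Q^0)^2\big]=1\,.
\end{equation}
It therefore lies in $\F$ and is closed. By (\ref{ip}),
\begin{equation}
\langle\Phi(\Psi)|\Phi(\Psi')\rangle=\langle v|v'\rangle=(\Psi,\Psi')\,.
\end{equation}
A closed state that is also exact has norm zero. Since (\ref{ip}) is positive definite, $\Phi$ is injective in cohomology. With the count of Section 4 and the Appendix, this gives
\begin{equation}
\dim\B(p)\ge\dim\D(p)\ge\mu(\Delta,\Delta)\,.\label{lower}
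\end{equation}

For the opposite inequality we use the grading of \cite{BMP}. Set $\alpha^\pm_n=(\alpha^0_n\pm\alpha^1_n)/\sqrt2$ and $P^\pm(n)=p^\pm+in\tQ^\pm$. After exchanging $+$ and $-$ if necessary, $p^+$ and $\tQ^+$ are not both zero. Since they are real, $P^+(n)\neq0$ for all $n\ne0$.

Give degree $1$ to the nonzero modes of $\alpha^+$ and $c$, and degree $-1$ to those of $\alpha^-$ and $b$. Then $\hat d=\hat d_0+\hat d_1+\hat d_2$, with
\begin{equation}
\hat d_0=-\sum_{n\ne0}P^+(n)\,c_{-n}\alpha^-_n+{\rm barred}\,.
\end{equation}
For $t\neq0$, the operator $\hat d_0+t\hat d_1+t^2\hat d_2$ is conjugate to $\hat d$. The rank of a matrix cannot increase in a limit, so ${\rm rank}\,\hat d_0\le{\rm rank}\,\hat d$. The cohomology of a nilpotent operator on $\F$ has dimension $\dim\F-2\,{\rm rank}$. Thus $\dim\B(p)$ is at most the dimension of the cohomology of $\hat d_0$.

The operator $\kappa=\sum_{n\ne0}\alpha^+_{-n}b_n/P^+(n)+{\rm barred}$ satisfies
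\begin{equation}
\{\hat d_0,\kappa\}=\sum_{n\ne0}\big(n\,c_{-n}b_n-\alpha^+_{-n}\alpha^-_n\big)+{\rm barred}=\ell+\bar\ell\,.
\end{equation}
Only states with $\ell=\bar\ell=0$ can therefore contribute to the cohomology of $\hat d_0$. By (\ref{shell}) there are $\mu(\Delta,\Delta)$ of them. So both inequalities in (\ref{lower}) are equalities, and $\Phi$ is onto. This proves the claim and completes the derivation of (\ref{main}). After integration over the mass shells, $\Phi$ is a unitary map between the two physical Hilbert spaces.

The map also identifies observables. Any operator on $W$ that commutes with $T_n$ and $\bar T_n$ commutes with both the Dirac constraints and the BRST charge, and $\Phi$ intertwines its two actions. Since $W$ is an orthogonal sum of irreducible representations, such operators induce every linear map of $\V(p)$. At each momentum, $\Phi$ is therefore the only intertwiner up to a constant. Likewise (\ref{ip}) is, up to scale, the only inner product for which these observables keep their adjoints.

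\subsection{The missing zero mode}

The Dirac spectrum (\ref{Hphys}) contains the gravitational zero mode that \cite{BJL} found only in BRST quantization. We can trace its absence from their Dirac spectrum to a boundary condition.

Their construction uses the embedding fields defined by
\begin{equation}
X^{\pm\prime}=\mp\frac{\sqrt{|G|}}2(\pi_0-\pi_1)-\frac1{2\sqrt{|G|}}(r^{0\prime}+r^{1\prime})\,,
\end{equation}
and requires $X^\pm(2\pi)-X^\pm(0)=\pm2\pi$. Since $r^a$ is periodic, this requirement fixes $\int d\sigma\,(\pi_0-\pi_1)$ at a nonzero value. That integral is a light--cone component of the zero--mode momentum, which we may call $p^+$.

At fixed $p^+\ne0$, Eq.~(\ref{wdw}) determines $p^-$ for each matter weight. What remains of (\ref{Hphys}) is $\bigoplus_wM_{w,w}$, the space of level--matched matter states. For one scalar field, with $p^M$ allowed to vary, this is exactly the Dirac spectrum of \cite{BJL}.

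The other positive values of the winding are equally available in their formulation. The modified constraints depend on gravity only through $P_\pm X^{\pm\prime}$ and $[\ln(\pm X^{\pm\prime})]''$, where $P_\pm$ are the momenta conjugate to $X^\pm$. Both expressions are invariant under $X^\pm\to\gamma X^\pm$, $P_\pm\to P_\pm/\gamma$ with $\gamma>0$. Each winding $2\pi\gamma$ thus gives a copy of their spectrum, and $\gamma$ is the missing continuous label.

\section{Conclusion and Discussion}

We have solved the Dirac constraints of the string--inspired model on the cylinder, in the positive--norm representation, for every real choice of background charges that cancels the anomaly. All of these theories have the Hilbert space (\ref{Hphys}). Every BRST quantization with real charges is equivalent to one of them, through the explicit map (\ref{Phi}).

The two discrepancies found in \cite{BJL} therefore have causes other than the method of imposing the constraints. With matter, the comparison was made with a theory in which one zero mode had been fixed. For pure gravity, the Dirac theory was taken at $Q^a=0$, where the Fock spaces become reducible. There the discrepancy is much larger than two states, since it consists of infinitely many states at each point of a lattice. It is removed by any nonzero real charge with $Q^0=\pm Q^1$.

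At $Q^a=0$ the shift (\ref{shift}) would give an imaginary charge, $\tQ^\pm=i$. The momenta of the discrete BRST states, $p^+=ir\tQ^+$ and $p^-=is\tQ^-$ with integers $rs>0$ \cite{BMP,BJL}, then become real points of our lattice.

The choice $N=24$, $\tQ^a=0$ is the critical closed bosonic string. Away from $p^0=p^1=0$, its physical states are thus reproduced by a ghost--free quantization, with positive kinematical norm, in which all Virasoro constraints annihilate the states. The price is a charge $Q^0=\sqrt2$ for the time coordinate, so that Lorentz invariance is not manifest.

Our results concern the cylinder and the free fields $r^a$. We have not treated the theory on the line, and we have not expressed the states in terms of the original metric and dilaton.

\appendix
\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

We count the solutions of (\ref{prim}) when $Q^1=0$ and $N>0$. The algebras $T_n,\bar T_n$ are unitary, with center $1+N>1$. The space $W$ is therefore an orthogonal sum of irreducible representations with lowest weights $h,\bar h\ge0$. Let $\mathcal N(h,\bar h)$ be their multiplicities, so that $\dim\V(p)=\mathcal N(h_0,h_0)$.

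For center greater than one, the irreducible character is $x^h/\phi(x)$ if $h>0$, and $(1-x)/\phi(x)$ if $h=0$ \cite{KR,FF}. The character of $F_{p^1}$ is $x^{h_1}/\phi(x)$. Computing the character of $W$ in two ways gives
\begin{equation}
\sum_{h,\bar h}\mathcal N(h,\bar h)\,x^h\bar x^{\bar h}(1-\delta_{h,0}\,x)(1-\delta_{\bar h,0}\,\bar x)
=(x\bar x)^{h_1}\sum_{w,\bar w}\mu(w,\bar w)\,x^w\bar x^{\bar w}\,.
\end{equation}

We compare the coefficients of $(x\bar x)^{h_0}$. If $h_0\neq1$, the subtracted terms do not contribute. If $h_1>0$, they are absent, because $W$ then has no state of weight zero. In both cases
\begin{equation}
\dim\V(p)=\mu(h_0-h_1,h_0-h_1)=\mu(\Delta,\Delta)\,.
\end{equation}

There remains $h_1=0$ and $h_0=1$, that is, $p^1=0$ and $(p^0)^2=2-N/12$. The coefficients of $1$, $x$, $\bar x$ and $x\bar x$ give
\begin{align}
\mu(0,0)&=\mathcal N(0,0)\,,\nonumber\\
\mu(1,0)&=\mathcal N(1,0)-\mathcal N(0,0)\,,\qquad \mu(0,1)=\mathcal N(0,1)-\mathcal N(0,0)\,,\nonumber\\
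\mu(1,1)&=\mathcal N(1,1)-\mathcal N(1,0)-\mathcal N(0,1)+\mathcal N(0,0)\,.
\end{align}
Adding these equations, we obtain
\begin{equation}
\dim\V(p)=\mu(1,1)+\mu(1,0)+\mu(0,1)+\mu(0,0)\,,
\end{equation}
which is case (b). It requires $N\le24$. The charge $\tQ^0$ in (\ref{shift}) is then real only for $N=24$, where this momentum is the point (c) excluded in Section 5.

\end{document}
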